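\documentclass{amsart}
\usepackage{mathtools, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\poly}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\wid}{wd}
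\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Code}{Code}

\begin{document}

\title[Quantifier prefixes in parametric Presburger arithmetic]{Parametric Presburger arithmetic: The complexity of every quantifier prefix and an unconditional hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Presburger formula whose coefficients are polynomials in parameters $\bt$ defines a family of sets $S_\bt\subseteq\Z^d$. Bogart, Goodrick, Nguyen and Woods showed that, if $\poly\ne\NP$, then $|S_\bt|$ is not polynomial-time computable for some $\Sigma_2$ family with two parameters. We determine the complexity of $|S_\bt|$ for every quantifier prefix. Counting takes polynomial time for the prefixes $\exists^m$, $\exists^m\forall$, $\exists\forall\forall$ and their duals. Every other prefix, including $\exists\forall\exists$, is complete for an explicit counting class containing $\#\poly$, already with two parameters and one free variable. We also prove, with no complexity assumption, that for each $r\ge1$ the counting function of some two-parameter $\Sigma_{r+1}$ family is not a polynomial in counting functions of $\Sigma_r$ families, even if their coefficients may involve floors, gcds and modular inverses. In particular, the quantifier alternation hierarchy with two parameters is strict.
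\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-parametric Presburger family} is a collection of sets
\begin{equation}\label{eq:family}
S_\bt=\{\x\in\Z^d \;:\; Q_1y_1\;\cdots\;Q_my_m\;\;\Theta_\bt(\x,\y)\},\qquad \bt\in\Z^k,
\end{equation}
where the quantifiers $Q_i\in\{\exists,\forall\}$ range over $\Z$, and $\Theta_\bt$ is a Boolean combination of inequalities that are linear in $\x,\y$ and have coefficients in $\Z[\bt]$. The word $Q_1\cdots Q_m$ is the \emph{prefix}. Its maximal runs of equal letters are its \emph{blocks}, and its \emph{dual} is obtained by exchanging $\exists$ and $\forall$. A formula is $\Sigma_r$ (respectively $\Pi_r$) if it is equivalent to one with $r$ blocks, the first existential (respectively universal). We call the family \emph{finite} if every $S_\bt$ is finite. In algorithmic questions about a family the formula is fixed, and the input is $\bt$ in binary. When $k=2$ we write $\bt=(s,t)$.

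\begin{quest}\label{q:main}
How does the prefix control the counting function $|S_\bt|$? When can this function be computed quickly, and what kind of expression can describe it?
\end{quest}

\begin{eg}
The family $\{x : 0\le x<t\ \wedge\ \exists y\,\exists z\ (x=sy+tz)\}$ has prefix $\exists\exists$. For $t\ge1$ its counting function is $t/\gcd(s,t)$.
\end{eg}

\begin{eg}\label{ex:records}
For $t\ge1$ put $\rho(y)=sy\bmod t$. Call $y\ge1$ a \emph{record} of $(s,t)$ if $\rho(z)>\rho(y)$ whenever $0<z<y$. The records form a family with prefix $\forall\forall\forall$, and they can be read off from a continued fraction for $s/t$. All of our lower bounds start from this family.
\end{eg}

\subsection{Earlier work}
With one parameter the prefix does not matter. The counting function of a finite family is eventually a quasi-polynomial \cite{BGW}, and quantifiers can be eliminated once floor division is added to the language \cite{MS}. With any number of parameters, $\Sigma_1$ and $\Pi_1$ families can be counted in polynomial time by the work of Barvinok and Woods \cite{BW,Woo}. Our starting point is the main theorem of Bogart, Goodrick, Nguyen and Woods.

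\begin{thm}[{\cite[Theorem 1.14]{BGNW}}]\label{thm:old}
If $\poly\ne\NP$, then some finite $2$-parametric $\Sigma_2$ family has a counting function that is not polynomial-time computable.
\end{thm}

Their formula has eight existential variables, followed by several universal ones. It is derived from work of Nguyen and Pak \cite{NP} on \emph{short} formulas, in which the numbers of variables and inequalities are bounded and all coefficients are part of the input. Nguyen and Pak proved that counting is $\#\poly$-complete for short formulas with prefix $\forall\forall\exists\exists$, and that short sentences with $m+2$ blocks and $4m+1$ variables are complete for the $m$th level of the polynomial hierarchy.

On the unconditional side, Glivick\'y and Pudl\'ak \cite{GP} showed that arithmetic with two scalar multiplications is not model complete. They asked for the strongest form of quantifier elimination that it admits.

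\subsection{Summary of results}
The algorithmic part of Question~\ref{q:main} is governed by one number.

\begin{definition}
Let $\pi$ be a prefix with blocks of lengths $n_1,\dots,n_r$, from outermost to innermost. Its \emph{level} is
\[
\ell(\pi)=\begin{cases} r-2&\text{if } r\ge2,\ n_r\ge2\text{ and } n_{r-1}+n_r\ge4,\\ r-3&\text{otherwise.}\end{cases}
\]
If $\ell=\ell(\pi)\ge0$, let $\mathsf C_\pi$ be $\Sigma_\ell^\poly$ or $\Pi_\ell^\poly$ according as $\pi$ begins with $\exists$ or $\forall$.
\end{definition}

The prefixes of negative level are $\exists^m$, $\exists^m\forall$, $\exists\forall\forall$ and their duals. For a class $\mathsf C$ of languages, $\#{\cdot}\mathsf C$ consists of the functions $w\mapsto|\{\xi\in\{0,1\}^{p(|w|)}:(w,\xi)\in A\}|$ with $A\in\mathsf C$ and $p$ a polynomial. At level $0$ we have $\#{\cdot}\mathsf C_\pi=\#\poly$.

\begin{thm}\label{thm:prefix}
Let $\pi$ be any prefix.
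\begin{enumerate}
\item If $\ell(\pi)<0$, then for every family with prefix $\pi$ one can decide whether $S_\bt$ is finite, and if so compute $|S_\bt|$, in polynomial time.
\item If $\ell(\pi)\ge0$, then the counting function of every finite family with prefix $\pi$ belongs to $\#{\cdot}\mathsf C_\pi$. For some such family with two parameters and one free variable, it is complete for $\#{\cdot}\mathsf C_\pi$.
\end{enumerate}
\end{thm}

Completeness means that every function in the class has the form $|S_{\bt(w)}|$ with $\bt(w)$ computable in polynomial time. The one exception occurs when $\ell(\pi)=0$ and $\pi$ begins with $\exists$. There the form is $N(w)-|S_{\bt(w)}|$, with $N(w)$ also computable in polynomial time.

\begin{cor}\label{cor:three}
If $\FP\ne\#\poly$, the conclusion of Theorem~\ref{thm:old} holds with either prefix $\exists\forall\forall\forall$ or $\exists\exists\forall\forall$, and with no shorter $\Sigma_2$ prefix. If three blocks are allowed, it holds with prefix $\exists\forall\exists$. If $\FP=\#\poly$, every finite family can be counted in polynomial time.
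\end{cor}

\begin{cor}\label{cor:short}
Short sentences with prefix $\pi$ can be decided in polynomial time if $\ell(\pi)\le0$. If $\ell(\pi)\ge1$ and the fixed bound on the number of inequalities is large enough, deciding them is $\mathsf C_\pi$-complete. In particular, $m+3$ variables suffice for $\Sigma_m^\poly$-completeness, and fewer do not unless the polynomial hierarchy collapses.
\end{cor}

By Corollary~\ref{cor:three}, deleting the hypothesis of Theorem~\ref{thm:old} amounts to proving $\FP\ne\#\poly$. However, one purpose of that theorem is to rule out explicit expressions for $|S_\bt|$, and we can do this unconditionally.

\begin{definition}
A \emph{closed form} is a function of $(s,t)$ built from $s$, $t$ and integer constants by the operations $u\pm v$, $uv$, $\floor{u/v}$, $\gcd(u,v)$ and $u^{-1}\bmod |v|$, with value $0$ wherever an operation is undefined. For $r\ge1$, let $\CC_r$ be the ring generated by the counting functions of finite $\Sigma_r$ families \eqref{eq:family} whose coefficients are allowed to be closed forms.
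\end{definition}

Closed forms allow case distinctions, since $\floor{u/(u^2+1)}$ detects whether $u<0$. The ring $\CC_1$ contains every closed form, as well as the numbers of integer points in parametric polytopes and the sizes of the projections of these point sets.

\begin{thm}\label{thm:hier}
For every $r\ge1$ there is a finite $2$-parametric $\Sigma_{r+1}$ family, with polynomial coefficients, whose counting function does not belong to $\CC_r$.
\end{thm}

The case $r=1$ concerns the same class of families as Theorem~\ref{thm:old}. The following consequence addresses the question of Glivick\'y and Pudl\'ak.

\begin{cor}\label{cor:qe}
For every $r\geq 1$, some $2$-parametric $\Sigma_{r+1}$ formula is equivalent to no $\Sigma_r$ formula. Quantifiers cannot be eliminated by adding finitely many definable relations and functions, even together with multiplication and floor division by all closed forms.
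\end{cor}

\subsection{Structure of the rest of the paper}
Section~\ref{sec:hard} constructs the hard families. Section~\ref{sec:easy} gives the matching algorithms and completes the proof of Theorem~\ref{thm:prefix}; the essential new case is $\exists\forall\forall$. Section~\ref{sec:hier} proves Theorem~\ref{thm:hier}, and Section~\ref{sec:summary} discusses the extent to which the results are optimal.

\section{Hard families with two parameters and few quantifiers}\label{sec:hard}

We write $\{\theta\}=\theta-\floor\theta$. The first lemma is the classical description of records by continued fractions with minus signs.

\begin{lem}\label{lem:records}
Let $c_1,\dots,c_N\ge2$ be integers. Define
\[
y_0=0,\quad y_1=1,\quad y_{j+1}=c_jy_j-y_{j-1},\qquad \rho_{N+1}=0,\quad\rho_N=1,\quad\rho_{j-1}=c_j\rho_j-\rho_{j+1},
\]
and put $p=\rho_1$, $q=\rho_0$. Any two consecutive vectors $v_j=(y_j,\rho_j)$ form a basis of the lattice $\Lambda=\{(y,e)\in\Z^2:e\equiv py \pmod q\}$, and $y_{j+1}\rho_j-y_j\rho_{j+1}=q$. The records of $(p,q)$ are $y_1<\dots<y_{N+1}=q$, and $\rho(y_j)=\rho_j$ for $j\ge1$.
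\end{lem}

\begin{proof}
The vectors $v_0=(0,q)$ and $v_1=(1,p)$ form a basis, and $v_{j+1}=c_jv_j-v_{j-1}$. This gives the first assertions. The $y_j$ strictly increase and the $\rho_j$ strictly decrease, so the cones spanned by consecutive $v_j$ cover the nonnegative quadrant. For $z\ge1$, the point $(z,\rho(z))$ is therefore a sum of vectors $v_i$. The vector $v_0$ does not occur, as $\rho(z)<q$. Hence $y_i\le z$ and $\rho_i\le\rho(z)$ for some $i\ge1$. If $z$ is a record, this forces $z=y_i$. If $z<y_j$, it gives $i<j$ and $\rho(z)>\rho_j$, so each $y_j$ with $j\geq 1$ is a record.
\end{proof}

Prescribing the residues of best approximations is an idea of \cite{GP}, and its use for arithmetic progressions is due to \cite{NP}. We include the version we need.

\begin{lem}\label{lem:ap}
Suppose we are given $M_0\ge1$ and a list of arithmetic progressions in $[1,M_0]$ with union $B$, each specified by its first term, difference and length in binary. In polynomial time we can find $M>M_0$ and $0<p<q/2$ such that the residues modulo $M$ of the records of $(p,q)$ form the set $B\cup\{1\}$.
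\end{lem}

\begin{proof}
Put the progression $\{1\}$ at the head of the list. Let $M-1$ be $M_0$ times the product of all first and last terms, so these terms are units modulo $M$. When $y_j$ is a unit, a choice of $c_j\in[3,M+2]$ gives $y_{j+1}$ any desired residue. For each progression in turn, we use such steps to reach its first term and its second term, if it has one. We then run through the remaining terms with $c_j=2$. A run of $h$ twos acts by the matrix $\left(\begin{smallmatrix}h+1&-h\\ h&1-h\end{smallmatrix}\right)$, so $p$ and $q$ can be computed in polynomial time. Finally $c_1\ge3$ gives $q>2p$.
\end{proof}

In \cite[Section 3]{BGNW}, many coefficients are stored as the digits of one parameter and recovered using additional variables. We also use digits, but we only need coefficients approximately and modulo~$1$. This requires no recovery step.

\begin{lem}\label{lem:tests}
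Fix $m$ and $h$. Put $T=t^3$ and
\[
L_i(\w)=s\,(w_1+w_2T+\dots+w_mT^{m-1})/T^{im}\qquad(1\le i\le h).
\]
Given $t\ge8m$ and $\beta_1,\dots,\beta_h\in\Q^m$, each with a common denominator at most $2t$, we can compute $s$ in polynomial time so that, for all $i$ and all integer vectors $\w\in[0,t)^m$,
\[
\{L_i(\w)\}<\tfrac12\iff\{\beta_i\cdot\w\}<\tfrac12 .
\]
\end{lem}

\begin{proof}
Take $s=\sum_{i,j}\lceil T\{\beta_{ij}\}\rceil\,T^{im-j}$. Each of these digits is less than $T$. Modulo $1$, the coefficient of $w_j$ in $L_i$ exceeds $\beta_{ij}$ by an amount in $[0,2/T)$. So $L_i(\w)\equiv\beta_i\cdot\w+\varepsilon\pmod1$ with $0\le\varepsilon<2mt/T\le1/(4t)$. If $b\le 2t$ is the denominator of $\beta_i$, then $\beta_i\cdot\w$, $\frac12$ and $1$ are multiples of $1/(2b)>\varepsilon$, and the equivalence follows.
\end{proof}

We call the condition $\{L_i(\w)\}<\frac12$ a \emph{test}. After clearing denominators, it is a fixed $2$-parametric formula in either of the forms
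\[
\exists u\ \big(0\le L_i(\w)-u<\tfrac12\big),\qquad \forall u\ \neg\big(\tfrac12\le L_i(\w)-u<1\big).
\]
Its negation also has both forms. A disjunction of tests and negated tests thus needs only one existential variable, and a conjunction needs only one universal variable. For the same reason, if a prefix contains both $\exists$ and $\forall$, then taking the conjunction or disjunction with a test or negated test in the free variables does not lengthen it.

Following Stockmeyer and Meyer \cite{SM}, we represent truth values by residues. A \emph{residue formula} in $x_0,\dots,x_\ell$ is a conjunction of clauses, each a disjunction of at most three conditions $x_i\equiv b$ or $x_i\not\equiv b$ modulo a prime. The primes are written in unary, and each is used with only one of the variables.

\begin{prop}\label{prop:core}
Fix $\ell\ge0$ and $\omega\in\{\forall\exists\forall,\ \forall\exists\exists\exists,\ \forall\forall\exists\exists\}$. There are a $2$-parametric formula $\Phi_{s,t}(x_0,\dots,x_\ell)$ with prefix $\omega$ and tests $R_i(x_i)$ with the following property. Given a residue formula $F$ and positive integers $N_0,\dots,N_\ell$, we can compute $s$ and $t\ge\max N_i$ in polynomial time so that
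\begin{enumerate}
\item for $0\le x_i<t$, the test $R_i(x_i)$ is equivalent to $x_i<N_i$;
\item when $0\le x_i<N_i$ for all $i$, the formula $\Phi_{s,t}$ is equivalent to $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $e_i\ge1$ congruent to $1$ modulo the primes of $x_i$ and to $0$ modulo the other primes. Put $X=2+\sum e_ix_i$ and $M_0=2+\sum e_iN_i$. A clause fails exactly when $X$ lies in certain residue classes modulo a product of at most three primes. So on the given box, $F$ fails exactly when $X\in B$, where $B\subseteq[2,M_0]$ is a union of polynomially many progressions. Apply Lemma~\ref{lem:ap} and put $\alpha=p/q$. Then $F$ holds if and only if no record is congruent to $X$ modulo $M$.

Let $H(v)$ be the condition $\{\alpha v\}<\frac12$. We claim that $y\ge1$ is a record if and only if
\[
H(y)\ \wedge\ \neg\exists z\ \big(0<z<y\wedge H(z)\wedge H(y-z)\big).
\]
A record satisfies $\{\alpha y\}\le\alpha<\frac12$. Moreover, $H(z)\wedge H(y-z)$ would imply $\{\alpha y\}=\{\alpha z\}+\{\alpha(y-z)\}\ge\{\alpha z\}$. Conversely, suppose that $H(y)$ holds and that $\{\alpha z\}\le\{\alpha y\}$ for some $0<z<y$. Then both $H(z)$ and $H(y-z)$ hold. This proves the claim.

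The congruence $y\equiv X\pmod M$ is the conjunction of the two conditions $\{\pm(y-X)/M\}<\frac12$, which we call $C^\pm$. Take $t=\max(8(\ell+3),q+1,M,N_0,\dots,N_\ell)$, and let $R_i$ be $\{(N_i-1-x_i)/(2t)\}<\frac12$. Then (1) holds, and on the box $F$ is equivalent to
\begin{equation}\label{eq:core}
\forall y\ \Big[\neg(0<y<t)\vee\neg C^+\vee\neg C^-\vee\neg H(y)\vee\exists z\ \big(0<z<y\wedge H(z)\wedge H(y-z)\big)\Big].
\end{equation}
Lemma~\ref{lem:tests}, with $m=\ell+3$, replaces $H$, $C^\pm$ and the $R_i$ by tests. Constant terms are handled by a coordinate of $\w$ equal to $1$, and unused coordinates are $0$. In particular $H(v)$ becomes $\{L(v)\}<\frac12$ with $L(v)=sv/T^m$. Now \eqref{eq:core} is a fixed $2$-parametric formula, and it remains to arrange its prefix.

Write the three negated tests in existential form, reusing the variable $z$. Writing $H(z)\wedge H(y-z)$ with one universal variable gives the prefix $\forall\exists\forall$. Writing it with two existential variables $u=\floor{L(z)}$ and $v=\floor{L(y-z)}$ gives $\forall\exists\exists\exists$. Finally, $H(z)\wedge H(y-z)$ implies $u+v=\floor{L(y)}$. We may therefore quantify $y'$ universally alongside $y$, under the hypothesis $0\le L(y)-y'<1$, and substitute $y'-u$ for $v$. This gives $\forall\forall\exists\exists$.
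\end{proof}

\begin{prop}\label{prop:hard}
If $\ell(\pi)\ge0$, there is a family $S_{s,t}\subseteq[0,t)$ with prefix $\pi$ whose counting function is hard for $\#{\cdot}\mathsf C_\pi$, in the sense of Theorem~\ref{thm:prefix}.
\end{prop}

\begin{proof}
Let $\ell=\ell(\pi)$. Since quantifiers may be left unused, we may assume that $\pi=Q_1\cdots Q_\ell\,\omega$. Here each $Q_i$ is a block, and $\omega$ is one of the prefixes in Proposition~\ref{prop:core} or the dual of one. Let $\Psi$ be $\Phi$ if $\omega$ begins with $\forall$, and $\neg\Phi$ otherwise. Let $I_i$ be the set defined by $0\le x_i<t\wedge R_i(x_i)$, and put
\[
S_{s,t}=\{x_0\in I_0\;:\;Q_1x_1\in I_1\ \cdots\ Q_\ell x_\ell\in I_\ell\ \ \Psi_{s,t}(x_0,\dots,x_\ell)\}.
\]
The tests $R_i$ do not lengthen $\omega$, so this family has prefix $\pi$.

Suppose $\ell\ge1$, and let $A\in\mathsf C_\pi$. Identify strings of length $n$ with integers $0\le x_0<N_0=2^n$. Then $(w,x_0)\in A$ is equivalent to $Q_1\xi_1\cdots Q_\ell\xi_\ell\ \Gamma$, where the $\xi_i$ are bit strings and $\Gamma$ is a Boolean circuit computable from $w$ in polynomial time. Assign the first $n$ primes to $x_0$. By Chinese remaindering, we may let the circuit read $x_0$ through the truth values of congruences modulo these primes. If $Q_\ell=\exists$, append the gate values to $\xi_\ell$ and replace $\Gamma$ by the usual $3$-CNF. If $Q_\ell=\forall$, do this for $\neg\Gamma$. Represent each bit of $\xi_i$ by the divisibility of $x_i$ by a new prime, and let $N_i$ be the product of these primes. We obtain a residue formula, and Proposition~\ref{prop:core} gives $(s,t)$ with
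\begin{equation}\label{eq:exact}
S_{s,t}=\{0\le x_0<2^n:(w,x_0)\in A\}.
\end{equation}

Suppose $\ell=0$. Counting satisfying assignments of a $3$-CNF is $\#\poly$-complete under count-preserving reductions. Represent each Boolean variable by the residue of $x_0$ modulo its own prime, and add clauses excluding all residues other than $0$ and $1$. Let $N_0$ be the product of the primes. The number of satisfying assignments is $|S_{s,t}|$ if $\Psi=\Phi$, and $N_0-|S_{s,t}|$ otherwise.
\end{proof}

\section{Counting points for prefixes of negative level in polynomial time}\label{sec:easy}

We use three known results. By treating every coefficient as a parameter, the first also applies to short formulas and to formulas with closed forms as coefficients.

\begin{lem}[{\cite[Lemma 3.3]{BGNW}}]\label{lem:bounded}
For each family \eqref{eq:family} there are positive-valued $\mu,\mu',\nu_1,\dots,\nu_m\in\Z[\bt]$ with the following property. Let $S'_\bt$ be defined by restricting each quantifier to $|y_i|\le\nu_i(\bt)$. Then $S_\bt$ is infinite if and only if $S'_\bt$ has a point with $\mu(\bt)\le\norm\x_\infty\le\mu'(\bt)$. If $S_\bt$ is finite, it equals $\{\x\in S'_\bt:\norm\x_\infty\le\mu(\bt)\}$.
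\end{lem}

\begin{thm}[\cite{BW,Woo}; see also {\cite[Section 1.4]{NP}}]\label{thm:BW}
The solutions of a short existential formula in a given box can be counted in polynomial time.
\end{thm}

For a nonempty polytope $P\subseteq\R^m$ and $\bc\in\Z^m$, put $\wid_\bc P=\max_{\z\in P}\bc\cdot\z-\min_{\z\in P}\bc\cdot\z$.

\begin{thm}[Flatness theorem \cite{KL,Hur}]\label{thm:flat}
If $P\cap\Z^m=\varnothing$, then for some primitive $\bc\in\Z^m$ the width $\wid_\bc P$ is at most a constant depending only on $m$. For $m=2$ the constant may be taken to be $3$.
\end{thm}

For fixed $\bc$, the width of the fibers of a polytope under a coordinate projection is a continuous concave function on the image. Indeed, the maximum of $\bc\cdot\z$ on a fiber is concave, the minimum is convex, and both are piecewise linear.

\begin{lem}\label{lem:one}
A short formula $\forall z\ \Theta(\x,z)$, with $z$ a single variable and $\Theta$ quantifier-free, can be converted in polynomial time to an equivalent short existential formula.
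\end{lem}

\begin{proof}
Each inequality involving $z$ changes its truth value at one point $z=\theta_i(\x)$, where $\theta_i$ is affine. It suffices to check $z=0$ and $z=\floor{\theta_i(\x)}+j$ for $j\in\{-1,0,1\}$. Each floor is defined by one existential variable.
\end{proof}

The next proof uses a list of candidate thin directions, as in Kannan \cite{Kan} and Eisenbrand and Shmonin \cite{ES}. The additional observation is that two of these directions suffice along any line.

\begin{prop}\label{prop:EAA}
The solutions of a short formula $\exists y\,\forall z_1\,\forall z_2\ \Theta(\x,y,z_1,z_2)$, with all variables restricted to given intervals, can be counted in polynomial time.
\end{prop}

\begin{proof}
Put $\neg\Theta$ in disjunctive normal form with non-strict inequalities, and add the bounds on the variables. We get polytopes $P_1,\dots,P_h\subseteq\R^{d+3}$, with $h=O(1)$ and $O(1)$ inequalities each. Let $P_i(\x,y)\subseteq\R^2$ be their fibers. We must count the $\x$ for which some admissible integer $y$ makes all the $P_i(\x,y)$ disjoint from $\Z^2$.

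\emph{Step 1: a list of directions.} The lines spanned by the nonzero $\z$-parts of the defining inequalities cut $\R^2$ into $O(1)$ pointed rational cones. These cones refine the normal fan of every nonempty fiber and of its negative. On each cone, $\bc\mapsto\wid_\bc P_i(\x,y)$ is therefore linear and nonnegative. Its minimum over the nonzero integer points of the cone is attained at a vertex of their convex hull. These vertices are primitive, and the Euclidean algorithm lists them in polynomial time. Let $D$ be the combined list. By Theorem~\ref{thm:flat}, every nonempty fiber without integer points has width at most $3$ in some direction from $D$.

\emph{Step 2: two directions for each $\x$.} Fix $i$ and a real point $\x$. Call $y\in\R$ \emph{thin} if $P_i(\x,y)$ is nonempty and has width at most $3$ in some direction from $D$. Call a pair in $D^2$ \emph{good for $(i,\x)$} if, for every thin $y$, the fiber has width at most $6$ in one of its two directions. We claim that a good pair exists.

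We may assume that the fiber is nonempty exactly for $y\in[y_0,y_1]$, where $y_0<y_1$, as the other cases are trivial. If the closed left half of this interval contains thin points, let $y^*$ be the largest, and let $\bc$ be a direction witnessing that it is thin. For $y_0\le y\le y^*$, concavity and nonnegativity give
\[
3\ \ge\ \wid_\bc P_i(\x,y^*)\ \ge\ \frac{y_1-y^*}{y_1-y}\,\wid_\bc P_i(\x,y)\ \ge\ \tfrac12\wid_\bc P_i(\x,y).
\]
So $\bc$ serves all thin points in the left half. The right half is symmetric, and the claim follows.

\emph{Step 3: making the choice constant.} By Fourier--Motzkin elimination, each of the conditions $P_i(\x,y)\ne\varnothing$, $\wid_\bc P_i(\x,y)\le3$ and $\wid_\bc P_i(\x,y)\le6$ is a Boolean combination of $O(1)$ inequalities in $(\x,y)$. Collect these for all $i$ and all $\bc\in D$. Whether a pair is good depends only on the truth of the inequalities that omit $y$, and on the relative order of the roots $y=\theta(\x)$ of the others. It thus depends only on the signs of polynomially many affine functions of $\x$. Since $d$ is fixed, we can triangulate the corresponding hyperplane arrangement inside the box in polynomial time. This partitions the box into relatively open rational simplices, on each of which the good pairs are constant. For each simplex and each $i$, find a good pair $(\bc_i,\bc_i')$ by trying all pairs at the barycenter.

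\emph{Step 4: an existential formula on each simplex.} Let $E_{i,\bc}(\x,y)$ say that, for some integer $n$, the fiber $P_i(\x,y)$ lies in the strip $n\le\bc\cdot\z\le n+7$ and has no integer point on the eight lines $\bc\cdot\z=n,\dots,n+7$. The first condition is short and quantifier-free after Fourier--Motzkin elimination. The integer points of each line are parametrized by one variable, so Lemma~\ref{lem:one} applies to the second. Hence $E_{i,\bc}$ is short and existential.

For integer points $\x$ of the simplex and integers $y$, the fiber misses $\Z^2$ if and only if $E_{i,\bc_i}\vee E_{i,\bc'_i}$ holds. The solutions in the simplex are therefore defined by the short existential formula $\exists y\bigwedge_i(E_{i,\bc_i}\vee E_{i,\bc_i'})$, together with the bounds on $y$ and the $O(1)$ constraints of the simplex. Count them by Theorem~\ref{thm:BW}, and sum over the simplices.
\end{proof}

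\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
By Lemma~\ref{lem:bounded}, both parts reduce to formulas in which all variables are restricted to intervals with endpoints of polynomial bit length. Dual prefixes are handled by complementing in a box. Part (1) now follows from Theorem~\ref{thm:BW}, Lemma~\ref{lem:one} and Proposition~\ref{prop:EAA}.

For (2), let $\ell=\ell(\pi)$. Deleting the first $\ell+1$ blocks of $\pi$ leaves a prefix of negative level. Once $\bt$, $\x$ and the variables of the first $\ell$ blocks are given, we can therefore decide the remaining sentence in polynomial time by counting the satisfying values of block $\ell+1$. So membership in $S_\bt$ is in $\mathsf C_\pi$, and the counting function is in $\#{\cdot}\mathsf C_\pi$. Hardness is Proposition~\ref{prop:hard}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:three} and~\ref{cor:short}]
The three prefixes in Corollary~\ref{cor:three} have level $0$. A prefix with at most two blocks and at most three letters has negative level. If $\FP=\#\poly$, the polynomial hierarchy collapses to $\poly$, so $\#{\cdot}\mathsf C_\pi=\#\poly=\FP$. This proves Corollary~\ref{cor:three}.

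The argument for membership in $S_\bt$ applies equally to short sentences. Hardness follows from \eqref{eq:exact} with $n=0$, on substituting $x_0=0$. Finally, the shortest prefixes of level $m$ are the alternating words of length $m+3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hier} and its corollary}\label{sec:hier}

Let $\lambda=3+2\sqrt2$ and $\OO=\Z[\lambda]$. For $\gamma\in\Q(\sqrt2)$, let $\bar\gamma$ be its conjugate and put $\norm\gamma=\max(|\gamma|,|\bar\gamma|)$. Note that $\bar\lambda=\lambda^{-1}$. The integers $U_j=(\lambda^j-\lambda^{-j})/(\lambda-\bar\lambda)$ satisfy $U_0=0$, $U_1=1$ and $U_{j+1}=6U_j-U_{j-1}$. We will evaluate counting functions at
\begin{equation}\label{eq:params}
s=U_N+a\,U_{N+1}^2,\qquad t=U_{N+1},
\end{equation}
where $N\ge1$ and $a\ge2$ is a power of $2$. Write $\exp_0(x)=x$ and $\exp_{r+1}(x)=2^{\exp_r(x)}$.

We construct a $\Pi_{r+1}$ family that is empty until $N$ reaches at least $\exp_r(a)$, and is nonempty for all large $N$. We then show that, along a suitable progression of values of $N$, each function in $\CC_r$ satisfies a linear recurrence that is too short to allow this. Separating levels by growth rates is the method of Matz, Schweikardt and Thomas \cite{MST} for monadic logic. Hieronymi, Nguyen and Pak \cite{HNP} obtained related tower bounds for the decision problem with a quadratic irrational scalar. To separate consecutive levels we need to know that the innermost block costs no exponential, which is Proposition~\ref{prop:dfa} below.

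\subsection{A family that stays empty for a long time}
A \emph{grid} is a rectangular array of cells with the relations ``immediately below'' and ``immediately to the right of.'' A \emph{monadic $\Sigma_r$ sentence} has $r$ alternating blocks of quantifiers over sets of cells, starting with $\exists$, followed by a first-order formula. A \emph{local} formula is a conjunction of statements of the following kind: all tuples of cells that satisfy a given conjunction of adjacency and border conditions also satisfy a given Boolean combination of set memberships. A border condition says that a cell is in the first or last row or column.

\begin{thm}\label{thm:grids}
\leavevmode
\begin{enumerate}
\item \textup{\cite{MST}} For each $r\ge1$ there are a monadic $\Sigma_r$ sentence and a function $f_r(a)\ge\exp_r(a)$ such that the grid with $a$ rows and $w$ columns satisfies the sentence exactly when $w=f_r(a)$.
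\item \textup{\cite{GRST}} On grids, a first-order formula with free set variables is equivalent to a local formula preceded by existential set quantifiers.
\end{enumerate}
\end{thm}

For $r=1$, the sentence in (1) says that the columns can be labeled by $0,1,\dots,2^a-1$ in binary. Part (2) is the description of existential monadic logic by tiling systems.

\begin{prop}\label{prop:late}
For each $r\ge1$ there is a $\Pi_{r+1}$ family $G_{s,t}\subseteq[0,t)^d$ which, at the parameters \eqref{eq:params}, is nonempty if and only if $N\ge a f_r(a)$.
\end{prop}

\begin{proof}
We use records as cells and digit strings as sets; compare \cite{HT,HNP}. Floors and remainders by positive polynomials can be defined with either quantifier, so a quantifier-free formula involving them is both $\Sigma_1$ and $\Pi_1$. Let $\rho(y)=sy\bmod t$. Lemma~\ref{lem:records} applies with all $c_j=6$, giving $y_j=U_j$ and $\rho_j=U_{N+1-j}$. The $\Pi_1$ formula $\Pos(y)$, saying that $y$ is a record less than $t$, thus defines the \emph{positions} $U_1,\dots,U_N$. We have $U_{j+1}\ge5U_j$ and $\rho_j\ge5\rho_{j+1}$.

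\emph{Sets.} Define
\begin{align*}
\Cut(y,x,L)&:\quad 0\le L<2y\ \wedge\ 4\rho(x-L)\le\rho(y),\\
\Code(x)&:\quad 0\le x<t\ \wedge\ \forall y\,\big(\Pos(y)\to\exists L\ \Cut(y,x,L)\big).
\end{align*}
For $1\le j\le N$, at most one $L\in[0,U_{j+1})$ satisfies $4\rho(x-L)\le\rho_j$. Indeed, two such values differing by $u$ give $(u,e)\in\Lambda$ with $|u|<U_{j+1}$ and $|e|\le\rho_j/4$. Then
\[
|u\rho_{j+1}-eU_{j+1}|\le\tfrac9{20}U_{j+1}\rho_j<U_{j+1}\rho_j-U_j\rho_{j+1}=t.
\]
This determinant is a multiple of $t$, so it vanishes. Hence $(u,e)$ is an integer multiple of $v_{j+1}$, which forces $u=0$.

Write $x\in[0,t)$ greedily as $\sum_{i=1}^N b_iU_i$, so that $L_j=\sum_{i\le j}b_iU_i<U_{j+1}$. If $b_i\le1$ for all $i>j$, then $\rho(x-L_j)=\sum_{i>j}b_i\rho_i\le\rho_j/4$. In that case $\Cut(U_j,x,L)$ holds exactly when $L=L_j$ and $b_j\le1$. By descending induction on $j$, the $\Pi_2$ formula $\Code$ defines precisely the numbers $x=\sum_{j\in J}U_j$ with $J\subseteq[1,N]$. For such $x$, we have $j\in J$ if and only if the unique $L$ with $\Cut(U_j,x,L)$ is at least $U_j$. So membership in a coded set has both a $\Sigma_1$ and a $\Pi_1$ definition.

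\emph{Congruences.} For $0\le u\le t$ we have $au=\floor{su/t^2}$, as in the reduction to two scalars in \cite{GP}. Hence divisibility by $a$ on $[0,t)$ is both $\Sigma_1$ and $\Pi_1$. We have
\[
U_j\equiv j \pmod 2,\qquad U_{i+h}-U_{i-h}=U_h(\lambda^i+\lambda^{-i}),\qquad \lambda^i+\lambda^{-i}\equiv2\pmod4.
\]
Taking $i=h$ shows that $U_h$ and $h$ have the same $2$-adic valuation. The same then follows for $U_j-U_{j'}$ and $j-j'$. Thus $U_j\equiv U_{j'}\pmod a$ if and only if $j\equiv j'\pmod a$.

\emph{The grid.} Introduce free variables $z,y_0,y_1,y_2$, subject to the following $\Pi_2$ conditions:
\begin{itemize}
\item $\Code(z)$ holds, and the positions belonging to $z$ are those divisible by $a$;
\item $y_0$ is a position divisible by $a$, say $y_0=U_{aw}$;
\item $y_1$ is the least position divisible by $a$;
\item $y_2$ is the greatest position $y\le y_0$ with $a\mid y-1$.
\end{itemize}
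Arrange $U_1,\dots,U_{aw}$ in $w$ consecutive columns of height $a$. The four borders are given by $a\mid y-1$, $a\mid y$, $y\le y_1$ and $y\ge y_2$. A cell $y'$ is immediately below $y$ when $y<y'\le6y$ and $a\nmid y$. It is immediately to the right of $y$ when
\[
y<y'\ \wedge\ a\mid y'-y\ \wedge\ \forall L,L'\ \big(\Cut(y,z,L)\wedge\Cut(y',z,L')\to\Pos(L'-L)\big).
\]
To see this, let $y=U_j$ and $y'=U_{j'}$. Then $L'-L$ is the sum of the $U_i$ with $j<i\le j'$ and $a\mid i$, and this sum is a position exactly when it has one term. So cells, borders and adjacency are all $\Pi_1$, and every local formula translates to a $\Pi_2$ formula.

Take the sentence in Theorem~\ref{thm:grids}(1). By part (2), after enlarging its last block we may assume that its first-order part is local if that block is existential, and is the negation of a local formula otherwise. Translate it, restricting set variables by $\Code$, and leave the variables of the first block free. Together with the conditions on $z,y_0,y_1,y_2$, this gives a $\Pi_{r+1}$ formula. It has a solution exactly when $w=f_r(a)$ satisfies $aw\le N$. We explicitly restrict all free variables to $[0,t)$, so that the family is finite for all parameters.
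\end{proof}

\subsection{Closed forms along the sequence}
Remainders along solutions of Pell's equation were studied by van den Dries and Moschovakis \cite{DM}. We need a description that also covers gcds and is uniform in $a$.

Consider finite sums $g=\sum_{e\in\Q}c_eZ^e$ with $c_e\in\Q(\sqrt2)$. Put $g^*=\sum\bar c_eZ^{-e}$, and call $g$ \emph{symmetric} if $g^*=g$. A sum depending on $a$ is \emph{small} if its exponents lie in a finite set independent of $a$, and there is a positive integer $b\le a^{O(1)}$ with $bc_e\in\OO$ and $\norm{bc_e}\le a^{O(1)}$ for all $e$. A bounded number of field operations on coefficients preserves these bounds. A statement holds \emph{for suitable $N$} if it holds for all positive multiples $N$ of some positive integer $K\le a^{O(1)}$. Implied constants never depend on $a$.

\begin{lem}\label{lem:closed}
For each closed form there is a small symmetric $g$, with $g(1)\in\Z$, such that the value of the closed form at \eqref{eq:params} is $g(\lambda^N)$ for suitable $N$.
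\end{lem}

\begin{proof}
Let $g$ be small, with exponents in $\frac1D\Z$. We use two facts, both valid for suitable $N$.

(a) If $g$ is symmetric, then $g(\lambda^N)-g(1)\in\Z$. Indeed, the unit $\lambda$ has order at most $b^2$ modulo $b\OO$. When this order divides $N/D$, the difference lies in $\OO\cap\Q=\Z$.

(b) If $g\ne0$, then $g(\lambda^N)$ has the sign of the leading coefficient. Indeed, a nonzero element of $\OO$ has norm at least $1$ in absolute value, so the leading coefficient has absolute value at least $a^{-O(1)}$.

The lemma holds for constants, $s$ and $t$ by the formula for $U_j$, and it is preserved by ring operations. Suppose that $g$ and $h$ represent two closed forms. By (b), the case $h=0$ is immediate, so assume $h\ne0$.

\emph{Floors.} Long division gives a small sum $\sum_{e\ge0}c_eZ^e$ whose product with $h$ differs from $g$ by terms of degree less than $\deg h$. By (b), this sum differs from $g/h$ by less than $\frac12$ at $\lambda^N$, for suitable $N$. Put
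\[
k=\sum_{e>0}\big(c_eZ^e+\bar c_eZ^{-e}-c_e-\bar c_e\big),
\]
and let $j$ be an integer nearest to $c_0+\sum_{e>0}(c_e+\bar c_e)$. By (a), $k(\lambda^N)$ is an integer. The floor of $g/h$ is therefore represented by $k+j$ or $k+j-1$. The choice is determined by the sign of $(g-(k+j)h)/h$, which is independent of suitable $N$ by (b).

\emph{Gcds and inverses.} The Euclidean algorithm in $\Q(\sqrt2)[Z^{\pm1/D}]$ finds a generator $\delta$ of the ideal $(g,h)$ in boundedly many steps. This ideal is stable under $*$, so $\delta^*=cZ^e\delta$ for some $c$ and $e$. After doubling $D$ and multiplying $\delta$ by $Z^{e/2}$, we have $\delta^*=c\delta$, and so $c\bar c=1$. Multiplying by $1+c$, or by $\sqrt2$ if $c=-1$, makes $\delta$ symmetric. Thus
\[
g=\delta g_1,\qquad h=\delta h_1,\qquad ug_1+vh_1=1
\]
for small $g_1,h_1,u,v$. Here $g_1,h_1$ are symmetric, and we make $u,v$ symmetric by averaging them with $u^*,v^*$.

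Rescale by a rational number so that $g_1(1)$ and $h_1(1)$ are coprime integers. Then $\delta(1)\in\Z$, since $g(1),h(1)\in\Z$. Next add a rational multiple of $(h_1,-g_1)$ to $(u,v)$ so that $u(1),v(1)$ become the integer B\'ezout coefficients given by the Euclidean algorithm. All five sums remain small. By (a) they take integer values at $\lambda^N$, so the gcd is $|\delta(\lambda^N)|$. If it equals $1$, the inverse is $\delta u\bmod|h|$, evaluated at $\lambda^N$. Fact (b) and the case of floors finish the proof.
\end{proof}

\subsection{Existential formulas have small automata}
We first show that short existential formulas define few subsets of a box, however large their coefficients are.

\begin{lem}\label{lem:traces}
Fix $h,m,c$, and let $R\ge2$. As $P$ ranges over the polyhedra in $\R^{h+m}$ defined by at most $c$ real inequalities, there are only $R^{O(1)}$ different sets
\[
A=\{\x\in\Z^h\cap[-R,R]^h\;:\;(\x,\y)\in P\text{ for some }\y\in\Z^m\}.
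\]
\end{lem}

\begin{proof}
After adding $O(1)$ inequalities, we may assume that $P$ is a polytope whose projection $Q$ to $\R^h$ lies in $[-R,R]^h$. We use induction on $m$, and for fixed $m$ on $\dim Q$, proving the claim for all $h$ and $c$ together. Half-spaces cut only $R^{O(1)}$ subsets out of the integer points of the box. This settles the case $m=0$, and the case $Q=\varnothing$ is trivial.

The polytope $Q$ is defined by $O(1)$ affine inequalities $\phi\ge0$. Let $\varepsilon=R^{-C}$ for a large constant $C$. Call $\x\in Q\cap\Z^h$ \emph{deep} if $\phi(\x)\ge\varepsilon\max_Q\phi$ for each of these $\phi$. The points of $Q\cap\Z^h$ that violate this condition for a given $\phi$ do not span the affine hull of $Q$. Otherwise, by Cramer's rule, each point of $Q$ would be an affine combination of at most $h+1$ of them with coefficients of size $R^{O(1)}$. This would give $0<\max_Q\phi\le R^{O(1)}\varepsilon\max_Q\phi$, which is false for large $C$. So the integer points of $Q$ that are not deep lie in $O(1)$ proper affine subspaces of its affine hull.

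Suppose that all deep points belong to $A$. Then $A$ is the union of the set of deep points, which is cut out by $O(1)$ half-spaces, and the intersections of $A$ with these subspaces. By induction on $\dim Q$, there are $R^{O(1)}$ possibilities.

Suppose instead that some deep point $\x$ is not in $A$. By Theorem~\ref{thm:flat}, the fiber over $\x$ has width $O(1)$ in a primitive direction $\bc$. For any $\x'\in Q$, the point $\x+\varepsilon(\x-\x')$ lies in $Q$ because $\x$ is deep. By concavity, the fiber over $\x'$ has width $O(1/\varepsilon)$ in direction $\bc$. Now choose an affine function on $Q$ lying between the convex function $\min\bc\cdot\y$ and the concave function $\max\bc\cdot\y$. Rounding its coefficients gives an integer affine function $\psi$ with $|\bc\cdot\y-\psi(\x')|\le R^{O(1)}$ for all $(\x',\y)\in P$. An affine unimodular change of coordinates, fixing the first $h$, makes $\bc\cdot\y-\psi$ the next coordinate. Thus $A$ is the projection of a set of the same kind, with $(h,m,R)$ replaced by $(h+1,m-1,R^{O(1)})$. Induction on $m$ completes the proof.
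\end{proof}

Fix a constant $C$. Each integer in $[0,U_{2Cn+1})$ has an expansion $\sum_{j=1}^{2Cn}b_jU_j$ with $b_j\in\{0,\dots,5\}$. We fold such an expansion into a word of length $n$, whose $i$th letter lists the digits
\[
b_{2kn+i}\quad(0\le k<C)\qquad\text{and}\qquad b_{2kn+1-i}\quad(1\le k\le C).
\]
Tuples of integers are encoded in parallel, so the alphabet has constant size. The bound on carries in the next proof is the usual one for Pisot numeration; see \cite{Fro}. Lemma~\ref{lem:traces} removes the exponential cost of making the automaton deterministic.

\begin{prop}\label{prop:dfa}
Let $\Psi(\x)$ be an existential formula with boundedly many variables and inequalities. Suppose that its coefficients are symmetric elements of $\OO[Z^{\pm1}]$ of bounded degree, whose own coefficients satisfy $\norm\gamma\le R$, where $R\ge2$. Then a deterministic automaton with $R^{O(1)}$ states accepts, for every $n$, exactly those words of length $n$ that encode solutions of $\Psi$ at $Z=\lambda^{2n}$.
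\end{prop}

\begin{proof}
The coefficients take integer values at $Z=\lambda^{2n}$. Using a product automaton for disjunctions and adding slack variables, we may assume that $\Psi$ asks for a solution $\y\in\N^m$ of a system of linear equations. For $n\ge\log_2R$, a solvable system has a solution of size $\lambda^{O(n)}$ \cite[Section 17.1]{Sch}. We can encode this solution in the same way as $\x$, with a larger constant $C$.

Split a word of length $n$ into its first $c\ge\log_2R$ letters, called \emph{early}, and its remaining $n'=n-c$ letters, called \emph{late}. Consider one equation. Substitute the expansions of $\x$ and $\y$, and multiply by $\lambda-\bar\lambda$, so that $U_j$ becomes $\lambda^j-\lambda^{-j}$. The equation takes the form
\begin{equation}\label{eq:split}
\sum_kZ^k(e_k+\lambda^co_k)=0,\qquad e_k=\sum_{j=-c}^{c}\gamma_{kj}\lambda^j,\qquad o_k=\sum_{j=0}^{2n'}\eta_{kj}\lambda^j.
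\end{equation}
Here $k$ runs over a fixed interval $[k_0,k_1]$, and the $\gamma_{kj},\eta_{kj}\in\OO$ have $\norm{\cdot}=O(R)$. The $e_k$ collect the early digits and the constant term. They depend only on the early letters, and not on $n'$. The $o_k$ collect the late digits. They depend only on the late letters, and not on $c$.

Equation \eqref{eq:split} holds if and only if there are \emph{carries} $\kappa_k,\mu_k\in\OO$, with $\mu_{k_0}=\mu_{k_1+1}=0$, such that
\begin{align}
e_k&=\lambda^c\kappa_k-\lambda^{-c}\mu_k,\label{eq:early}\\
o_k&=\lambda^{2n'}\mu_{k+1}-\kappa_k.\label{eq:late}
\end{align}
Indeed, these relations make the sum telescope. Conversely, if \eqref{eq:split} holds, let $Z^k\lambda^{-c}\mu_k$ and $Z^k\lambda^c\kappa_k$ be its partial sums just before and just after the term $Z^ke_k$. Each carry is then a combination of nonpositive powers of $\lambda$ with coefficients satisfying $\norm{\cdot}=O(R)$. Since the full sum is zero, it is also such a combination of nonnegative powers. The first expression bounds the carry and the second bounds its conjugate. Hence $\norm{\kappa_k},\norm{\mu_k}\le C_1R$ for a constant $C_1$.

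The early digits of a coordinate of $\y$ enter \eqref{eq:early} only through the elements
\[
\xi_k=\sum_{i=1}^c\big(b_{2kn+i}\lambda^i+b_{2kn+1-i}\lambda^{1-i}\big)\in\OO\qquad(k\ge0),
\]
where absent digits are $0$, and this dependence is $\Z$-affine. The element $\xi_k$ contributes $(\xi_kZ^k-\bar\xi_kZ^{-k})/(\lambda-\bar\lambda)$ to the coordinate, and it satisfies
\begin{equation}\label{eq:cone}
\xi_k\ge0,\qquad\lambda^{4kc}\xi_k\ge\bar\xi_k.
\end{equation}
Moreover, \emph{any} $\xi_k\in\OO$ satisfying \eqref{eq:cone} contributes a nonnegative integer for every $n\ge c$, whether or not it comes from digits.

For a word $w$ of length $c$, giving the early digits of $\x$, let $A(w)$ be the set of tuples of carries, for all the equations together, that obey the bound $C_1R$ and satisfy \eqref{eq:early} for some choice of elements $\xi_k\in\OO$ subject to \eqref{eq:cone}. In coordinates $\OO\cong\Z^2$, this set has the form in Lemma~\ref{lem:traces}. So there are only $R^{O(1)}$ sets $A(w)$, even as $c$ varies.

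Suppose that $w$ and $\tilde w$ have length at least $\log_2R$, that $A(w)=A(\tilde w)$, and that $wv$ encodes a solution. The digits of a witness $\y$ give a tuple in $A(w)$ satisfying \eqref{eq:late}. This tuple also lies in $A(\tilde w)$. Combining the corresponding $\xi_k$ with the same late digits gives a nonnegative witness for $\tilde wv$. Thus $w$ and $\tilde w$ have the same accepted continuations. There are also only $R^{O(1)}$ words shorter than $\log_2R$, so the Myhill--Nerode theorem applies.
\end{proof}

\subsection{Comparing the two bounds}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
Let $G$ be as in Proposition~\ref{prop:late}. Its complement in $[0,t)^d$ is a finite $\Sigma_{r+1}$ family, so it suffices to show that $|G_{s,t}|\notin\CC_r$. Suppose otherwise. Finite $\Sigma_r$ families are closed under disjoint unions and Cartesian products. Hence
\[
|G_{s,t}|=|S^+_{s,t}|-|S^-_{s,t}|
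\]
for two finite $\Sigma_r$ families whose coefficients are closed forms. By Lemma~\ref{lem:bounded} and a translation, we may assume that every variable in their definitions is restricted to an interval $[0,\nu]$, with $\nu$ a closed form. Move these restrictions into the quantifier-free parts.

Apply Lemma~\ref{lem:closed} to all coefficients. Let $D$ be a common denominator of all exponents, put $N=2Dn$, and rename $Z^{1/D}$ as $Z$, so that $Z=\lambda^{2n}$. Multiply each inequality by a positive integer to clear denominators. We obtain formulas with coefficients as in Proposition~\ref{prop:dfa}, with $R=a^{O(1)}$. They define $S^\pm_{s,t}$ at the parameters \eqref{eq:params} whenever $n$ is a positive multiple of some $K\le a^{O(1)}$. We may take $K\ge a$. Then all bounds on the variables are at most $\lambda^{O(n)}$, and a constant $C$ suffices to encode their ranges.

Proposition~\ref{prop:dfa}, with complementation if necessary, handles the innermost block using $a^{O(1)}$ states. Each of the other $r-1$ blocks costs one exponential, through the subset construction. To count each point once, we keep only the lexicographically least word of length $n$ encoding it. This is a regular condition independent of $a$, since equality of encoded tuples is regular by Proposition~\ref{prop:dfa}.

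Counting accepted words by transition matrices, we get a square matrix $M$ of order $\sigma\le\exp_{r-1}(a^{O(1)})$ and vectors $u,v$ such that
\[
|G_{s,t}|=u^{\mathsf T}(M^K)^jv\qquad\text{when } N=2DKj,\quad j\ge1.
\]
By the Cayley--Hamilton theorem, if this sequence vanishes for $j=1,\dots,\sigma$, then it vanishes for all $j\ge1$. But it is positive for large $j$. Proposition~\ref{prop:late} therefore gives
\[
\exp_r(a)\le af_r(a)\le2DK\sigma\le\exp_{r-1}(a^{O(1)}),
\]
which is false for large $a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qe}]
The first assertion is immediate from Theorem~\ref{thm:hier}. For the second, choose $r\ge1$ so that the added relations, their complements and the graphs of the added functions are all $\Sigma_r$. By naming subterms with existential variables, we turn any quantifier-free formula of the expanded language into a $\Sigma_r$ formula whose coefficients are closed forms. No such formula defines the family of Theorem~\ref{thm:hier}.
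\end{proof}

\section{Summary of complexity results}\label{sec:summary}

We close by recording which features of the results can be changed.

\medskip
$\bullet$ Two parameters are necessary in both main theorems. With one parameter, the counting function of a finite family is eventually quasi-polynomial \cite{BGW}, and is therefore a closed form.

\medskip
$\bullet$ With at least two parameters and at least one free variable, the worst-case complexity of counting depends only on the level and the first letter of the prefix. Up to duality, the minimal $\#\poly$-hard prefixes are $\exists\forall\exists$, $\exists\forall\forall\forall$ and $\exists\exists\forall\forall$, provided that $\FP\ne\#\poly$.

\medskip
$\bullet$ The subtraction needed for a prefix of level $0$ that begins with $\exists$ cannot be avoided unless $\poly=\NP$. For such a prefix, the statement $S_\bt\ne\varnothing$ is a sentence of level $0$, so it can be decided in polynomial time.

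\medskip
$\bullet$ Theorem~\ref{thm:hier} needs no hypothesis, but it concerns expressions and gives no lower bound on running time. We do not know whether its case $r=1$ holds with the two shortest hard $\Sigma_2$ prefixes. We also do not know whether it remains true if floors and gcds may be applied to the counting functions themselves.

\end{document}
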